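\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\ov}{\overline}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wei}{\operatorname{wt}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lcm}{\operatorname{lcm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Deligne--Mumford stability via the signs of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tasin and Viviani proved that, for $9/11<\alpha\le 1$, a smoothable reduced Gorenstein pointed curve with ample log canonical bundle is $\alpha$-semistable exactly when it is nodal. We give a short proof, which does not need smoothability and works in every characteristic. One multiplication of sections reduces both implications to finding the signs of the $\bb G_m$-weights of differentials on a central fiber. No slope inequality, semipositivity theorem, character formula or classification of singularities is used.
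\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On the stack $\ov{\mc M}_{g,n}$ of stable pointed curves, write $K$, $\delta$ and $\psi$ for the canonical, boundary and total cotangent classes. For $\alpha\in\bb Q\cap[0,1]$, set
$$
L_\alpha:=K+\psi+\alpha(\delta-\psi),\qquad
\ov M_{g,n}(\alpha):=\Proj\bigoplus_{m\ge0}H^0(\ov{\mc M}_{g,n},\lfloor mL_\alpha\rfloor).
$$
The Hassett--Keel program seeks to describe these varieties as moduli spaces of curves. Its first steps are due to Hassett--Hyeon \cite{HH1,HH2} and Alper--Fedorchuk--Smyth--van der Wyck \cite{AFSV}. Alper--Fedorchuk--Smyth \cite{AFS} predicted later steps from the characters of curves with a $\bb G_m$-action.

The notion of $\Theta$-stability \cite{HL,Hei} suggests an intrinsic way to select the curves that should appear, see \cite[Sec.~6.3]{AHL}. Let $\mc U_{g,n}$ be the stack of curves $(C,p_j)$, where $C$ is reduced, connected, projective and Gorenstein of arithmetic genus $g$, the points $p_1,\dots,p_n$ are smooth and distinct, and $\omega_C^{\log}:=\omega_C(\sum p_j)$ is ample. Its nodal members are the stable curves. A curve is \emph{$\alpha$-semistable} if $L_\alpha$ has non-negative weight on all its test configurations in $\mc U_{g,n}$, and $\mc U_{g,n}(\alpha)$ is the locus of curves that are $\alpha$-semistable and smoothable.

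The purpose of this note is to give a simpler proof of the following result. For smoothable curves it is the main theorem of Tasin--Viviani \cite[Thm.~1.2]{TV}.

\begin{theorem}\label{T:main}
Let $9/11<\alpha\le1$. A curve $(C,p_j)\in\mc U_{g,n}$, smoothable or not, is $\alpha$-semistable if and only if it is nodal. In particular, $\mc U_{g,n}(\alpha)=\ov{\mc M}_{g,n}$.
\end{theorem}

The two implications have a common starting point. A test configuration with central fiber $\mc C_0$ gives $\bb G_m$-representations $V_m:=H^0(\mc C_0,(\omega^{\log}_{\mc C_0})^{\otimes m})$. If $w_m$ is the sum of the weights of $V_m$, then the weight of $L_\alpha$ is
$$
(2-\alpha)(w_2-2w_1)+(11\alpha-9)w_1 .
$$
Multiplying a weight space of $V_1$ by one of its general elements embeds it in $V_2$ and doubles the weight. Hence $w_2-2w_1$ is the sum of \emph{some of the weights} of $V_2$ (Lemma \ref{L:signs}). So it is enough to know the signs of the weights, and Theorem \ref{T:main} follows from a dichotomy in which $\alpha$ does not appear.

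\begin{theorem}[Theorems \ref{T:stab} and \ref{T:destab}]\label{T:signs}
Let $(C,p_j)\in\mc U_{g,n}$.
\begin{enumerate}
\item If $C$ is nodal, then for every test configuration in $\mc U_{g,n}$ all the weights of all the $V_m$ are $\ge0$.
\item If $C$ is not nodal, then for some test configuration in $\mc U_{g,n}$ all the weights of all the $V_m$ are $\le 0$, and $V_1$ has a negative weight.
\end{enumerate}
\end{theorem}

Part (1) comes down to the identity $d\log(t^au)=d\log u$ between differentials relative to the $t$-line. This is a direct form, for curves, of the log canonicity argument in Odaka's proof that stable curves are K-stable \cite{Oda1}; see \cite{BHJ} for the underlying dictionary between weights and valuations. Together with Lemma \ref{L:signs}, it replaces the three positivity results used in \cite[Sec.~3]{TV}: the nefness of the relative log canonical bundle and a slope inequality, both from \cite{CTV}, and the semipositivity of the Hodge bundle \cite{Fuj}.

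For part (2) we use the degeneration found by Tasin--Viviani \cite[Thm.~4.8]{TV}, which is related to constructions in \cite{AFS} and \cite{CY}. The choice of exponents, the weighted blow-up followed by a push-out, and the idea of taking the limit of a generator of $\omega_C$ all come from their paper. We give a complete construction, with two shortcuts. We twist by an automorphism before blowing up, so that nothing has to be contracted afterwards. We also write down the limit algebra directly, without the theory of territories, and obtain the Gorenstein property by extending a trivialization of the dualizing sheaf across one point of a surface. The latter is a standard device, used for instance in \cite{Smy}.

The signs of the weights can then be read off from the central fiber. This replaces the argument of \cite[Sec.~5]{TV}, which rests on character formulas from \cite{AFS,CY}, a Clifford-type bound (where smoothability enters) and a classification of singularities. That classification also gives results for smaller $\alpha$, which we do not address.

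\begin{remark}
The class $L_{11/12}$ is a multiple of the CM line bundle. For this value, Theorem \ref{T:main} is parallel to Odaka's results relating K-stability and semi-log canonicity \cite{Oda1,Oda2}, in which central fibers are not required to lie in $\mc U_{g,n}$.
\end{remark}

\section{Preliminaries}

The ground field $k$ is algebraically closed, of arbitrary characteristic.

\subsection{Test configurations}

A \emph{test configuration} for a projective pointed curve $(C,p_j)$ is a flat proper $\bb G_m$-equivariant morphism $f:\mc C\to\bb A^1=\Spec k[t]$, with equivariant sections $\sigma_j$ and an identification of the pointed fiber over $1$ with $(C,p_j)$. It is \emph{in $\mc U_{g,n}$} if its pointed fibers are; it is then the same as a morphism $T:\Theta=[\bb A^1/\bb G_m]\to\mc U_{g,n}$ with $T(1)=(C,p_j)$.

The action identifies $\mc C\setminus\mc C_0$ with $C\times\bb G_m$. We always write
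$$
\phi:\mc C\setminus\mc C_0\longrightarrow C
$$
for the resulting invariant projection. A function or relative pluridifferential $s$, on $\mc C$ or on $\mc C_0$, has \emph{weight} $w$ if $\mu^*s=\mu^{-w}s$ for all $\mu\in\bb G_m$. Thus $t$ has weight $-1$, and $s$ has weight $w$ on $\mc C$ exactly when
\begin{equation}\label{E:eigen}
s=t^{-w}\phi^*(s|_{\mc C_1}).
\end{equation}

\subsection{Families of curves}\label{Sub:facts}

We use three standard facts.

\smallskip
(F1) \emph{Rosenlicht differentials} \cite[Sec.~5.2]{Con}. Let $q$ be a point of a reduced curve $C$, with preimages $q_1,\dots,q_b$ in the normalization. Then $\omega_{C,q}$ consists of the rational differentials $\beta$ such that $\sum_i\Res_{q_i}(h\beta)=0$ for all $h\in\mc O_{C,q}$. In particular, over a smooth point or a node, a section of $(\omega_C^{\log})^{\otimes m}$ has the form $h\,(dx/x)^m$, where $x$ is a uniformizer on the normalization and $h$ is regular.

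\smallskip
(F2) \emph{Relative dualizing sheaves} \cite[Secs.~3.5, 3.6]{Con}. Let $f:\mc C\to\bb A^1$ be a flat proper family of reduced curves. Its fibers are Cohen--Macaulay, so the dualizing sheaf $\omega_f$ is flat over $\bb A^1$, restricts to the dualizing sheaf of each fiber, and equals $\Omega_f$ on the smooth locus of $f$. Consequently $\mc O_{\mc C}$ and $\omega_f$ have depth $2$ at every closed point.

\smallskip
(F3) \emph{Pinching} \cite[Thm.~5.4]{Fer}. Let $\Spec\mc A$ be a closed subscheme of a quasi-projective $k$-scheme $\wt X$, and let $\mc B\subset\mc A$ be a subalgebra over which $\mc A$ is finite. The push-out of ringed spaces $X=\wt X\sqcup_{\Spec\mc A}\Spec\mc B$ is a scheme. The map $\pi:\wt X\to X$ is finite and surjective, and is an isomorphism from $\wt X\setminus\Spec\mc A$ to $X\setminus\Spec\mc B$. By the definition of the push-out, there is an exact sequence
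\begin{equation}\label{E:pinch}
0\longrightarrow\mc O_X\longrightarrow\pi_*\mc O_{\wt X}\longrightarrow\mc A/\mc B\longrightarrow0 .
\end{equation}

\subsection{$\Theta$-stability and weights}

Let $T$ be a test configuration $f:\mc C\to\bb A^1$ in $\mc U_{g,n}$, and put $\omega_f^{\log}:=\omega_f(\sum\sigma_j)$. For $m\ge1$, Serre duality shows that $h^1((\omega^{\log})^{\otimes m})$ is the same on all fibers: it is $1$ if $(m,n)=(1,0)$, and $0$ otherwise. So $f_*(\omega_f^{\log})^{\otimes m}$ is an equivariant vector bundle, with fiber at $0$ equal to
$$
V_m:=H^0\big(\mc C_0,(\omega_{\mc C_0}^{\log})^{\otimes m}\big)=\bigoplus_{w\in\bb Z}V_m^w,
$$
where $V_m^w$ is the subspace of weight $w$. The determinant of this bundle is the pull-back of the tautological line bundle $\wh\lambda_m$ on $\mc U_{g,n}$, and
$$
\wei_T(\wh\lambda_m)=w_m:=\sum_w w\dim V_m^w .
$$
By \eqref{E:eigen}, $w_m$ is the degree of the bundle on $\bb P^1$ obtained by extending the family trivially at infinity, so our sign convention agrees with that of \cite{TV}.

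In terms of the Hodge class $\lambda=\wh\lambda_1$ and of $\kappa_1=\wh\lambda_2-\wh\lambda_1$, the classes $K+\psi$ and $\delta-\psi$ are defined on $\mc U_{g,n}$ by the usual formulas $2\kappa_1-11\lambda$ and $12\lambda-\kappa_1$ (see \cite[Sec.~2.2]{TV}). Therefore
\begin{equation}\label{E:weight}
\wei_T(L_\alpha)=(2-\alpha)w_2+(13\alpha-13)w_1=(2-\alpha)(w_2-2w_1)+(11\alpha-9)w_1 .
\end{equation}

\begin{definition}
A curve $(C,p_j)\in\mc U_{g,n}$ is $\alpha$-semistable if $\wei_T(L_\alpha)\ge0$ for each of its test configurations $T$ in $\mc U_{g,n}$.
\end{definition}

\begin{lemma}\label{L:signs}
Let $T$ be a test configuration in $\mc U_{g,n}$ and let $9/11<\alpha\le1$.
\begin{enumerate}
\item If all the weights of $V_1$ and $V_2$ are $\ge0$, then $\wei_T(L_\alpha)\ge0$.
\item If they are all $\le0$ and $V_1$ has a negative weight, then $\wei_T(L_\alpha)<0$.
\end{enumerate}
\end{lemma}

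\begin{proof}
A general element $s\in V_1^w$ vanishes identically only on those components of $\mc C_0$ where all of $V_1^w$ vanishes. As $\mc C_0$ is reduced, multiplication by $s$ is an injection $V_1^w\hookrightarrow V_2^{2w}$. Hence all the differences of dimensions in
$$
w_2-2w_1=\sum_w w\,\big(\dim V_2^w-\dim V_1^{w/2}\big)
$$
are non-negative, where $V_1^{w/2}=0$ for odd $w$. Both claims now follow from \eqref{E:weight}.
\end{proof}

\section{Stability via logarithmic differentials}

This section proves the first half of Theorem \ref{T:signs}.

\begin{theorem}\label{T:stab}
Let $f:\mc C\to\bb A^1$ be a test configuration in $\mc U_{g,n}$ for a nodal curve $(C,p_j)$. For every $m\geq 1$, all the weights of $V_m$ are $\ge0$.
\end{theorem}

\begin{proof}
Lift a non-zero element of $V_m^w$ to a section $s$ of $(\omega_f^{\log})^{\otimes m}$ of weight $w$, and choose a generic point $\xi$ of $\mc C_0$ where $s$ does not vanish. Since $\mc C_0$ is reduced, $f$ is smooth at $\xi$, the ring $R:=\mc O_{\mc C,\xi}$ is a discrete valuation ring with uniformizer $t$, and the stalk of $\omega_f^{\log}$ at $\xi$ is $\Omega_{R/k[t]}$. By \eqref{E:eigen} we have $t^ws=\phi^*s_1$, where $s_1:=s|_{\mc C_1}$. It therefore suffices to prove that $\phi^*s_1$ is regular at $\xi$.

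The map $\phi$ sends the generic point of $\Spec R$ to a generic point of $C$. By properness, it induces a morphism from $\Spec R$ to the normalization $N$ of $C$. Choose a closed point $z\in N$ in the closure of the image of $\xi$, so that $\phi^*$ embeds $\mc O_{N,z}$ in $R$, and let $x$ be a uniformizer at $z$. Since $C$ is nodal, $s_1=h\,(dx/x)^m$ with $h\in\mc O_{N,z}$. Write $\phi^*x=t^au$ with $u\in R^\times$. As $dt=0$ in $\Omega_{R/k[t]}$, we get
$$
\phi^*s_1=\phi^*(h)\,(du/u)^m,
$$
which is regular at $\xi$.
\end{proof}

\section{Isotrivial specialization at a non-nodal point}

In this section $(C,p_j)\in\mc U_{g,n}$, and $q\in C$ is a singular point that is not a node.

\subsection{Local data}

Let $\nu:\wt C\to C$ be the normalization at $q$, let $q_1,\dots,q_b$ be the points over $q$, and put $\mc O:=\mc O_{C,q}\subset\wt{\mc O}:=(\nu_*\mc O_{\wt C})_q$. Fix a generator $\eta$ of $\omega_{C,q}$, and let $c_i$ be its order of pole at $q_i$. The next lemma is well known (compare \cite[Sec.~2]{AFS}).

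\begin{lemma}\label{L:poles}
The ring $\mc O$ contains the ideal $\mathfrak c:=\{h\in\wt{\mc O}:\ord_{q_i}h\ge c_i\text{ for all }i\}$. Moreover, $c_i\ge2$ for all $i$.
\end{lemma}

\begin{proof}
If $h\in\mathfrak c$, then $h\eta$ is regular at every $q_i$, so it lies in $\omega_{C,q}=\mc O\eta$ by (F1). Thus $h\in\mc O$.

Suppose that, say, $c_1\le1$. If $b=1$, then $\mc O\supset k+\mathfrak c=\wt{\mc O}$ and $q$ is smooth. So $b\ge2$. For each $i\ge2$, choose a differential $\beta_i$ with simple poles of residues $1$ and $-1$ at $q_1$ and $q_i$, and regular at the other points over $q$. By (F1), $\beta_i=h_i\eta$ with $h_i\in\mc O$. Since $\ord_{q_1}h_i=c_1-1\le0$, each $h_i$ is a unit. So every $\beta_i$ has the same poles over $q$ as $\eta$, which forces $b=2$ and $c_1=c_2=1$. Then $\mc O=k+\mathfrak c$ is the local ring of a node, a contradiction.
\end{proof}

We can therefore define positive integers
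$$
l:=\lcm(c_1-1,\dots,c_b-1),\qquad a_i:=\frac{l}{c_i-1}.
$$

\subsection{Global construction}

\begin{theorem}[cf.\ {\cite[Thm.~4.8]{TV}}]\label{T:deg}
The curve $(C,p_j)$ has a test configuration in $\mc U_{g,n}$ whose central fiber $\mc C_0$ contains a point $v$ with the following properties.
\begin{enumerate}
\item The components through $v$ are normalized by projective lines $E_1,\dots,E_b$, and $E_i$ has a coordinate $y_i$ of weight $a_i$. The point $y_i=0$ maps to $v$, the point $y_i=\infty$ maps to a smooth point or a node, and all other points map to smooth points.
\item The group $\bb G_m$ acts trivially on the other components.
\item At $v$, the sheaf $\omega_{\mc C_0}$ is generated by $\theta_0=(\gamma_i\,dy_i/y_i^{c_i})_{i=1}^b$, for some $\gamma_i\in k^\times$.
\end{enumerate}
\end{theorem}

\begin{proof}
The plan is to substitute $t^{a_i}y_i$ for a uniformizer $x_i$ at each $q_i$, and then to glue the branches back together.

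\smallskip
\emph{Step 1: rescaling the branches.}
Put $M:=\omega_{\wt C}(\sum p_j+\sum q_i)$. Call a component $Z$ of $\wt C$ \emph{stable} if $\deg M|_Z>0$, and \emph{unstable} otherwise. An unstable $Z$ contains some $q_i$, because $\nu^*\omega_C^{\log}=M(\sum(c_i-1)q_i)$ is ample. Now $\deg M|_Z$ is the degree of the canonical bundle of the normalization of $Z$, plus $1$ for each $p_j$, each $q_i$ and each branch of a node on $Z$, plus at least $2$ for each branch of any other singularity (Lemma \ref{L:poles}). So an unstable $Z$ is a smooth $\bb P^1$ with at most one special point besides $q_i$. That point is a marking, a node of $\wt C$, or another point over $q$.

Choose uniformizers $x_i$ at the $q_i$. If $q_i$ lies on an unstable component, take for $x_i$ a global coordinate, with its pole at the other special point if there is one. On each unstable component select one of the $q_i$, and let $\bb G_m$ act by $\rho(\mu)^*x_i=\mu^{a_i}x_i$. Unstable components meet other components only at nodes, which are fixed. So $\rho$ extends to an action on $\wt C$ that is trivial on the stable components and fixes all the $p_j$ and $q_i$. For every $i$ we can write
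$$
\rho(\mu)^*x_i=\mu^{a_i-e_i}x_i .
$$
Here $e_i=0$ if $q_i$ was selected. Otherwise the exponent $a_i-e_i$ is $\le0$, so $e_i>0$.

Let $\wt{\mc C}$ be the blow-up of $\wt C\times\bb A^1$ in the ideals $(x_i,t^{e_i})$ at the points $(q_i,0)$ with $e_i>0$. The action $\mu\cdot(z,t)=(\rho(\mu)^{-1}z,\mu t)$ lifts to $\wt{\mc C}$. With the constant sections $p_j$, it makes $\wt{\mc C}$ a test configuration for $(\wt C,p_j)$, for which $\phi(z,t)=\rho(t)z$. The function $y_i:=x_i/t^{e_i}$ satisfies
\begin{equation}\label{E:rescale}
\phi^*x_i=t^{a_i}y_i,
\end{equation}
so it has weight $a_i$.

If $e_i>0$, the two charts $x_i=t^{e_i}y_i$ and $x_iy_i^{-1}=t^{e_i}$ show that the central fiber acquires a reduced line $E_i$ with coordinate $y_i$, attached to $\wt C$ by a node that joins $y_i=\infty$ to $q_i$. If $e_i=0$, let $E_i$ be the unstable component containing $q_i$. Thus $\wt{\mc C}_0$ is reduced, and its components are the $E_i$ and the stable components of $\wt C$.

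The strict transform of $\{q_i\}\times\bb A^1$ is a section $\tau_i$, given by $y_i=0$, along which $(y_i,t)$ are \'etale coordinates. Near $\tau_i(0)$, the map $\phi$ extends to a morphism that sends $E_i$ to $q_i$. Indeed, if $q_i$ is on a stable component then $\phi$ is the projection there, and otherwise $x_i$ is a global coordinate and \eqref{E:rescale} defines the extension.

\smallskip
\emph{Step 2: gluing the branches.}
By Lemma \ref{L:poles}, $C$ is the pinching of $\wt C$ along $B:=\mc O/\mathfrak c\subset A:=\wt{\mc O}/\mathfrak c$. The divisor $\sum c_i\tau_i\subset\wt{\mc C}$ is the spectrum of $\mc A:=\prod_ik[t,y_i]/(y_i^{c_i})$, and $\phi^*$ identifies $A[t^{\pm1}]$ with $\mc A[t^{-1}]$. Let $\pi:\wt{\mc C}\to\mc C$ be the pinching (F3) along the $\bb G_m$-invariant $k[t]$-subalgebra
$$
\mc B:=\mc A\cap B[t^{\pm1}].
$$
Since $\pi$ is finite and surjective and $\mc O_{\mc C}\subset\pi_*\mc O_{\wt{\mc C}}$, the morphism $f:\mc C\to\bb A^1$ is flat, of finite type (Artin--Tate) and proper. The $k[t]$-module $\mc A/\mc B\subset(A/B)[t^{\pm1}]$ is torsion-free, so \eqref{E:pinch} remains exact after any base change of $\bb A^1$. It follows that the action descends to $\mc C$, that $\mc C\setminus\mc C_0=C\times\bb G_m$, and that $\mc O_{\mc C_0}\subset\pi_*\mc O_{\wt{\mc C}_0}$. Hence $\mc C$ is a test configuration for $(C,p_j)$ whose central fiber is reduced, of arithmetic genus $g$.

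The sections $\pi\circ\tau_i$ agree for $t\ne0$, so they are all equal to one section $\tau$. Put $v:=\tau(0)$. The curve $\mc C_0$ is connected, because every connected component of $\wt{\mc C}_0$ contains some $\tau_i(0)$. As $\pi$ is an isomorphism away from $\tau$, properties (1) and (2) follow from Step 1.

\smallskip
\emph{Step 3: the central fiber lies in $\mc U_{g,n}$.}
Write $\eta=u_i\,dx_i/x_i^{c_i}$, where $u_i$ is a unit at $q_i$, and put $\theta:=t^l\phi^*\eta$. By \eqref{E:rescale} and the equality $a_i(c_i-1)=l$, near $\tau_i(0)$ we have
$$
\theta=\phi^*(u_i)\,\frac{dy_i}{y_i^{c_i}},
$$
where $\phi^*u_i$ is a unit with constant value $\gamma_i:=u_i(q_i)$ on $E_i$. So $\theta$ generates $\omega_f$ at all points near $v$ that are not on $\tau$. By the choice of $\eta$, it also generates $\omega_f$ at the points of $\tau$ with $t\neq0$. Thus $\theta$ gives an isomorphism $\mc O_{\mc C}\cong\omega_f$ on a punctured neighborhood of $v$. Both sheaves have depth $2$ at $v$ by (F2), so the isomorphism extends across $v$. Restricting it to $\mc C_0$ proves (3). The other singularities of $\mc C_0$ are nodes or singularities of $C$, so $\mc C_0$ is Gorenstein. Its markings are smooth and distinct by construction.

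It remains to check that $\omega^{\log}_{\mc C_0}$ is ample. On a stable component $Z$, its degree is $\deg M|_Z>0$. If $y_i=\infty$ is a node or a marking, its degree on $E_i$ is $c_i-1>0$ by (3). Otherwise its degree on $E_i$ is $c_i-2$. In that case $E_i$ is an unmarked connected component of $\wt C$ with only one point over $q$, so $c_i-2=\deg\nu^*\omega_C^{\log}|_{E_i}>0$.
\end{proof}

\section{Destabilizing non-nodal curves}

We now read off the second half of Theorem \ref{T:signs} and conclude.

\begin{theorem}\label{T:destab}
For the test configuration of Theorem \ref{T:deg}, all the weights of all the $V_m$ are $\le0$, and $-l$ is a weight of $V_1$.
\end{theorem}

\begin{proof}
Let $0\ne s\in V_m^w$. If $s$ is non-zero on a component with trivial action, then $w=0$. Otherwise $s$ is non-zero on some $E_i$. Being an eigenvector, it is there a constant multiple of $y_i^r(dy_i/y_i)^m$, where $ra_i=w$. The point $y_i=\infty$ is smooth or nodal on $\mc C_0$, so (F1) gives $r\le0$. Hence $w\le0$.

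Since $c_i\ge2$, the differential $dy_i/y_i^{c_i}$ is regular on $E_i\setminus\{y_i=0\}$. Therefore $\theta_0$, extended by zero on the other components, is a global section of $\omega_{\mc C_0}\subset\omega_{\mc C_0}^{\log}$. Its weight is $a_i(1-c_i)=-l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
A nodal curve is $\alpha$-semistable by Theorem \ref{T:stab} and Lemma \ref{L:signs}(1). A non-nodal curve is not, by Theorem \ref{T:destab} and Lemma \ref{L:signs}(2). Since stable curves are smoothable, $\mc U_{g,n}(\alpha)=\ov{\mc M}_{g,n}$.
\end{proof}

\begin{remark}
If $q$ is an ordinary cusp, the only non-zero weights of $V_1$ and $V_2$ are those of $\theta_0$ and $\theta_0^2$, namely $-1$ and $-2$. Then $w_2=2w_1$ and $\wei_T(L_\alpha)=9-11\alpha$, in agreement with the critical value $9/11$ attached to the cusp in \cite{HH1,AFS}.
\end{remark}

\begin{thebibliography}{AFSvdW17}

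\bibitem[AFS16]{AFS}
J.~Alper, M.~Fedorchuk and D.~I.~Smyth, \emph{Singularities with $\bb G_m$-action and the log minimal model program for $\ov{\mc M}_g$}, J. Reine Angew. Math. \textbf{721} (2016), 1--41.

\bibitem[AFSvdW17]{AFSV}
J.~Alper, M.~Fedorchuk, D.~I.~Smyth and F.~van der Wyck, \emph{Second flip in the Hassett--Keel program: a local description}, Compos. Math. \textbf{153} (2017), 1547--1583.

\bibitem[AHL26]{AHL}
J.~Alper and D.~Halpern-Leistner, \emph{The intrinsic approach to moduli theory}, arXiv:2603.21412.

\bibitem[BHJ17]{BHJ}
S.~Boucksom, T.~Hisamoto and M.~Jonsson, \emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs}, Ann. Inst. Fourier \textbf{67} (2017), 743--841.

\bibitem[CY25]{CY}
D.~Chen and F.~Yu, \emph{Gorenstein singularities with $\bb G_m$-action and moduli spaces of holomorphic differentials}, arXiv:2507.09078.

\bibitem[CTV23]{CTV}
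G.~Codogni, L.~Tasin and F.~Viviani, \emph{Slope inequalities for KSB-stable and K-stable families}, Proc. Lond. Math. Soc. \textbf{126} (2023); arXiv:2107.09553.

\bibitem[Con00]{Con}
B.~Conrad, \emph{Grothendieck duality and base change}, Lecture Notes in Math. 1750, Springer, 2000.

\bibitem[Fer03]{Fer}
D.~Ferrand, \emph{Conducteur, descente et pincement}, Bull. Soc. Math. France \textbf{131} (2003), 553--585.

\bibitem[Fuj18]{Fuj}
O.~Fujino, \emph{Semipositivity theorems for moduli problems}, Ann. of Math. \textbf{187} (2018), 639--665.

\bibitem[HL14]{HL}
D.~Halpern-Leistner, \emph{On the structure of instability in moduli theory}, arXiv:1411.0627.

\bibitem[HH09]{HH1}
B.~Hassett and D.~Hyeon, \emph{Log canonical models for the moduli space of curves: the first divisorial contraction}, Trans. Amer. Math. Soc. \textbf{361} (2009), 4471--4489.

\bibitem[HH13]{HH2}
B.~Hassett and D.~Hyeon, \emph{Log minimal model program for the moduli space of stable curves: the first flip}, Ann. of Math. \textbf{177} (2013), 911--968.

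\bibitem[Hei17]{Hei}
J.~Heinloth, \emph{Hilbert--Mumford stability on algebraic stacks and applications to $\mc G$-bundles on curves}, \'Epijournal G\'eom. Alg\'ebrique \textbf{1} (2017).

\bibitem[Oda13a]{Oda1}
Y.~Odaka, \emph{A generalization of the Ross--Thomas slope theory}, Osaka J. Math. \textbf{50} (2013), 171--185.

\bibitem[Oda13b]{Oda2}
Y.~Odaka, \emph{The GIT stability of polarized varieties via discrepancy}, Ann. of Math. \textbf{177} (2013), 645--661.

\bibitem[Smy11]{Smy}
D.~I.~Smyth, \emph{Modular compactifications of the space of pointed elliptic curves I}, Compos. Math. \textbf{147} (2011), 877--913.

\bibitem[TV26]{TV}
L.~Tasin and F.~Viviani, \emph{The Hassett--Keel program via $\Theta$-stability}, arXiv:2608.14099.

\end{thebibliography}

\end{document}
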